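\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cE}{\mathcal E}

\title{The critical dispersal range of a patch model \\ with sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lanchier's metapopulation model with sexual reproduction. Patches of capacity $N$ are arranged on the line, and pairs of individuals send offspring to their own patch with birth parameter $a$ and to the patches within distance $M$ with birth parameter $b$. Starting from one full patch, survival was known for $M = 1$ and large enough birth parameters, and extinction for very large $M$. We locate the transition between the two. It is governed by an explicit constant $a_* \approx 6.177$: the critical range is bounded in $N$ when $a < a_*$, of exact order $N^2$ when $a = a_*$, and of exact order $N^2 e^{\theta N}$, with $\theta > 0$ explicit, when $a > a_*$. For nearest neighbor interactions, we enlarge the known survival region, find the exact asymptotics of its boundary as $b \to 0$, and show that the extinction probability is exponentially small in $N$. In particular, large patches allow a population to invade in cases where the mean-field equations predict that it cannot spread.
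\end{abstract}

\section{Introduction}

A population is subject to a strong Allee effect when its growth rate is negative at low density, for instance because individuals fail to find mates \cite{allee, courchamp}. In a fragmented habitat, such a population faces a specific obstacle: a thin stream of immigrants does not lift an empty patch above the density at which growth begins. Deterministic models therefore predict that an invasion stalls when the patches are weakly coupled, a phenomenon known as pinning \cite{keitt}.

Interacting particle systems with a prescribed Allee threshold were studied by Borrello \cite{borrello} and Lanchier \cite{lanchier_dispersal}. In \cite{lanchier}, Lanchier introduced a patch version of the contact process with sexual reproduction \cite{neuhauser, noble}, in which the threshold results from the birth mechanism. He proved that one full patch is likely to start a successful invasion when dispersal is to the nearest neighbors and the birth parameters are large enough, but not when the dispersal range is very large. Foxall and Lanchier \cite{foxall} then showed that, for large patches, the process survives when its mean-field equations expand and dies out when they retreat, and obtained a further condition for invasion from one patch. To our knowledge these are the best results available. They do not locate the range at which invasion starts to fail, and they do not cover the parameters for which the mean-field equations are pinned.

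This paper addresses both questions by comparing two rare events: the collapse of an established patch and the colonization of an empty one. For a single patch, the time scales of such events are classical in physics \cite{hanggi}. See \cite{beer} for colonization under weak immigration, and \cite{hou} for rigorous sharp asymptotics of the extinction time in a related class of chains. The idea that these time scales control weakly coupled bistable systems also appears in the physics literature \cite{vilk, zuk}. Our contribution is to turn it into matching survival and extinction results for the infinite system, uniformly in the dispersal range. Survival is proved by block constructions, and extinction by counting level crossings and constructing Lyapunov functions.

\section{Model description and main results}

Each $x \in \Z$ is a patch, and $\xi_t (x) \in \{0, 1, \ldots, N\}$ is its population at time $t$. Write $y \sim x$ when $0 < |x - y| \leq M$. For $a \geq 0$ and $b > 0$, let
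$$ g (j) := \frac{j (j - 1)}{N (N - 1)}, \qquad h_x (\xi) := \frac{b}{2M} \sum_{y \sim x} g (\xi (y)), \qquad \lambda_j (h) := (a g (j) + h)(N - j). $$
We call $h_x$ the \emph{field} at $x$, and note that $g (j) \leq (j/N)^2$. The model of \cite{lanchier} has generator
$$ L f (\xi) = \sum_x \xi (x) \,[f (\xi_{x-}) - f (\xi)] + \sum_x \lambda_{\xi (x)} (h_x (\xi)) \,[f (\xi_{x+}) - f (\xi)], $$
where $\xi_{x \pm}$ has one more or one less individual at $x$ than $\xi$. Our object of study is
$$ \rho := P \,(\xi_t \neq \0 \ \hbox{for all} \ t > 0 \mid \xi_0 (0) = N \ \hbox{and} \ \xi_0 (x) = 0 \ \hbox{for} \ x \neq 0). $$

To construct the process, attach to each patch two independent Poisson point processes of unit intensity on $\R_+^2$, the birth marks and the death marks. A birth mark $(t, s)$ at $x$ adds an individual at time $t$ if $s \leq \lambda_{\xi (x)} (h_x)$, and a death mark removes one if $s \leq \xi (x)$. This coupling is monotone in $a$, $b$ and the initial configuration. We call \emph{$h$-chain} the birth and death chain with birth rates $\lambda_j (h)$ and death rates $j$. Its generator is $L_h$, its law starting from $j$ is $P_j^h$, and $T_i$ is its hitting time of $i$. An $h$-chain built from the marks at $x$ and started below $\xi (x)$ stays below $\xi (x)$ as long as $h_x \geq h$.

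For $a > 4$, let $c_{\pm} := 1/2 \pm \sqrt{1/4 - 1/a}$ be the roots of $a u (1 - u) = 1$. These are the Allee threshold and the stable density of an isolated patch. When $M = 1$, the following is known.
\begin{itemize}
\item If $b > 8$, or if $a > 4$ and $b > 2 a^3 c_-^4$, then $1 - \rho \leq \exp (- c \sqrt N)$ for $N$ large \cite[Theorem 1]{lanchier}.
\item If $a + b/2 > 4$ and $b > 2$, then $\rho \to 1$ as $N \to \infty$ \cite[Theorem 5]{foxall}.
\end{itemize}
To state our results, we define, for $a > 4$,
$$ F (u) := \int_0^u \ln (a s (1 - s)) \,ds, \qquad V_- := - F (c_-), \qquad V_+ := F (c_+) - F (c_-), $$
$$ W (h) := \int_0^{c_-} \ln^+ \bigg(\frac{u}{(a u^2 + h)(1 - u)} \bigg) \,du. $$
Roughly speaking, an established patch lives for a time $e^{N V_+}$, while an empty patch in a field $h$ is colonized after a time $e^{N W (h)}$. Note that $W (0) = V_-$. The difference
$$ \theta := V_+ - V_- = F (c_+) = - \ln c_- - 2 c_+ \quad \hbox{satisfies} \quad d \theta / da = c_+ / a. $$
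It is negative at $a = 6$ and positive at $a = 25/4$, so it has a unique zero $a_* \in (6, 25/4)$. Explicitly,
$$ a_* = \frac{1}{c_* (1 - c_*)} \approx 6.177 \quad \hbox{where $c_* \approx 0.797$ is the positive root of} \quad 1 - u = e^{- 2u}. $$

\begin{theor}
\label{th:survival}
Suppose that one of the following holds:
$$ \hbox{\rm (B1)} \ \ b/M \geq 1 \ \hbox{and} \ 4a + 3b/M \geq 18, \qquad \hbox{\rm (B2)} \ \ a > 4 \ \hbox{and} \ W \Big(\frac{b c_+^2}{2M} \Big) < V_+. $$
Then there is $c > 0$, depending only on $a$ and $b/M$, such that, for all $N$ large,
$$ (1 + a + b)^{-N} \ \leq \ 1 - \rho \ \leq \ \exp (- c N). $$
In particular, this conclusion holds whenever $b > 0$ and $a + b/M \geq a_*$.
\end{theor}

For $M = 1$, condition (B1) contains both the region $b > 8$ and the region of \cite{foxall}. Condition (B2) contains the region $b > 2 a^3 c_-^4$, in which $b c_+^2 / 2 > c_- / c_+$ and therefore $W = 0$. At $a = 6$, for example, the requirement on $b$ drops from $0.862$ to less than $0.18$, and for $a \geq a_*$ every $b > 0$ is enough.

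This last fact cannot be seen from the mean-field equations
\begin{equation}
\label{eq:mean-field}
u_x' = \bigg(a u_x^2 + \frac{b}{2M} \sum_{y \sim x} u_y^2 \bigg)(1 - u_x) - u_x.
\end{equation}
Indeed, when $a > 4$ and $ab < 1/4$, a coordinate starting from zero never exceeds $2b$ and a coordinate starting from one never falls below $c_+$. Expansion in the sense of \cite{foxall} is thus not necessary for survival with large patches. Our second theorem shows that the constant $a_*$ cannot be lowered.

\begin{theor}
\label{th:extinction}
For each $a < a_*$, there are $b_0 > 0$ and $N_0$ such that, for all $b \leq b_0$, $N \geq N_0$ and $M \geq 1$, we have $\rho = 0$ and the process converges in distribution to $\0$ from every initial configuration.
\end{theor}

We now turn to the dispersal range. The upper bounds for $\rho$ in \cite[Theorem 3]{lanchier} and \cite[Theorem 6]{foxall} are small when $M \gg N^3$ for $a < 4$, when $M \gg N^6$ for $a = 4$, and when $M \gg (a/4)^{3N}$ for $a > 4$. Our main result identifies the true threshold. Let
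$$ M_c := \begin{cases} N^2 e^{\theta N} & \hbox{if} \ a \geq a_*, \\[4pt] \dfrac{\pi^2 a_* b}{2 (a_* - a)^2} & \hbox{if} \ a < a_*, \end{cases} \qquad \hbox{and} \qquad R := \frac{M_c}{M}. $$

\begin{theor}
\label{th:range}
\begin{enumerate}
\item Let $a \geq a_*$ and $b > 0$. There are $C$ and $N_0$ such that, for all $N \geq N_0$ and $M \geq 1$,
$$ \rho \geq 1 - C R^{-1} \ln R \ \ \hbox{if} \ R \geq 2, \qquad \rho \leq C R \ln (1/R) \ \ \hbox{if} \ R \leq 1/2. $$
\item Let $\ep \in (0, 1)$ and $\bar b > 0$. For each $a < a_*$ close enough to $a_*$, there are $c > 0$ and $N_0$ such that, for all $N \geq N_0$, $M \geq 1$ and $b \leq \bar b$,
$$ \rho \geq 1 - \exp (- cN) \ \ \hbox{if} \ R \geq 1 + \ep, \qquad \rho \leq \exp (- cN) \ \ \hbox{if} \ R \leq 1 - \ep. $$
\end{enumerate}
\end{theor}

By monotonicity in $a$, the second part implies that, for every $a < a_*$ and $b > 0$, the survival probability is exponentially small as soon as $M$ exceeds a constant that does not depend on $N$. The critical range is therefore bounded, quadratic or exponential in $N$ according to the sign of $a - a_*$. With $M = 1$, the second part also shows that the boundary of the survival region is
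$$ b \ \sim \ \frac{2 (a_* - a)^2}{\pi^2 a_*} \quad \hbox{as} \quad a \uparrow a_*, $$
and its proof shows that (B2) is sharp in this limit. We do not determine the exact boundary away from $a_*$, nor the limit of $\rho$ when $a \geq a_*$ and $R$ converges to a positive constant.

In the proofs, $c$ and $C$ are positive constants that may change from line to line. Neither these constants nor the meaning of ``$N$ large'' depend on $M$, and $\asymp$ denotes equality up to such constants.

\section{Proof of Theorem \ref{th:survival} under assumption B1}

The total birth rate is at most $a + b$ times the total death rate, so the first $N$ jumps are all deaths with probability at least $(1 + a + b)^{-N}$. This gives the lower bound in the theorem. For the upper bound, suppressing the births across distances larger than one leaves the nearest neighbor process with parameter $b/M$. We therefore take $M = 1$ in this section and the next.

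Under (B1), monotonicity allows us to assume in addition that
$$ 1 \leq b \leq 6 \quad \hbox{and} \quad a = 9/2 - 3b/4. $$
The passage from differential equations to percolation follows \cite{durrett_neuhauser, foxall}. The improvement comes from the analysis of the equations, which is based on the profile
$$ \varphi_0 := 1/2, \qquad \varphi_{\pm 1} := 5/12, \qquad \varphi_x := 0 \ \ \hbox{for} \ |x| \geq 2. $$

\noindent {\bf Step 1} -- The solution starting from one full patch eventually exceeds $\varphi$.

\noindent {\bf Step 2} -- The solution starting from $\varphi$ eventually exceeds both of its unit translates.

\noindent {\bf Step 3} -- The process does the same, except with exponentially small probability. \medskip

By \emph{restricting} the process or the equations \eqref{eq:mean-field} to an interval, we mean keeping all the other patches empty. A symmetric solution $(v, u, v)$ restricted to $[-1, 1]$ satisfies
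$$ u' = f_0 (u, v) := (a u^2 + b v^2)(1 - u) - u, \qquad v' = f_1 (u, v) := (a v^2 + b u^2 / 2)(1 - v) - v. $$

\begin{lemma}
\label{lem:signs}
We have $f_1 (1/2, v) > 0$ for $v \in [0, 5/12]$. Moreover,
$$ f_0 (6v/5, v) > 0 \ \ \hbox{for} \ v \in [5/12, 1/2) \qquad \hbox{and} \qquad f_1 (6v/5, v) > 0 \ \ \hbox{for} \ v \in [5/12, 1/2]. $$
\end{lemma}
\begin{proof}
Since $f_1 (1/2, v)$ is affine in $b$, it is enough to check the first claim at the endpoints. For $b = 6$, it equals $(3 - 7v)/4 > 0$. For $b = 1$, it equals
$$ \Big(\frac{15 v^2}{4} + \frac18 \Big)(1 - v) - v \ > \ \frac{32 v^2 + 1}{9} \,(1 - v) - v \ = \ \frac{(1 - 2v)(1 - 4v)^2}{9} \ \geq \ 0. $$
With $u = 6v/5$ and $v$ in the stated intervals, we also have
$$ \frac{f_0}{u} = \Big(\frac92 - \frac{b}{18} \Big) u (1 - u) - 1 > \frac{25}{6} \cdot \frac{6}{25} - 1 = 0, \qquad
   \frac{f_1}{v} = \Big(\frac92 - \frac{3b}{100} \Big) v (1 - v) - 1 \geq \frac{108}{25} \cdot \frac{35}{144} - 1 > 0. $$
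\end{proof}

\begin{lemma}
\label{lem:first}
If $u (0) = 1$ and $v (0) = 0$, then $u (t_0) > 1/2$ and $v (t_0) > 5/12$ for some $t_0 > 0$.
\end{lemma}
\begin{proof}
Let $k := \min (b/2, 5/6) \in [1/2, 5/6]$. We claim that the convex polygon
$$ \Omega := \{(u, v) \in [0, 1]^2 : u \geq 1/2 \ \hbox{and} \ u + v/k \geq 1 \} $$
is forward invariant. As the unit square is invariant, it suffices to check that the vector field does not point outward along the two new sides.

On the side $u = 1/2$, we have $f_0 \geq f_0 (1/2, k/2)$. This is positive when $k = 5/6$ by Lemma \ref{lem:signs}, and equals $(b - 1)^2 (b + 2)/32 \geq 0$ when $k = b/2$.

The other side is $(u, v) = (1 - s, ks)$ for $s \in [0, 1/2]$, and there we need $D := f_0 + f_1 / k \geq 0$. When $b \leq 5/3$, substituting $b = 2k$ and $a = (9 - 3k)/2$ gives
$$ D = \frac{s (1 - k)}{2} \bigg[5 - (16 - 3k) s + \Big(7 + 2k - 7k^2 + \frac{2}{1 - k} \Big) s^2 \bigg]. $$
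Since $2/(1 - k) \geq 8k$, the coefficient of $s^2$ is at least $10 + (1 - k)(7k - 3) \geq 10$. The bracket is then at least $5 - 15 s + 10 s^2 = 5 (1 - s)(1 - 2s) \geq 0$. When $b \geq 5/3$, we have $k = 5/6$ and $D$ is affine in $b$, so only $b = 6$ remains. In that case, using $(7/6) s^3 \geq s^3 \geq (3s - 1)/4$,
$$ D = \frac{13 - 51 s + 48 s^2}{5} + \frac{7 s^3}{6} \ \geq \ \frac{47 - 189 s + 192 s^2}{20} \ > \ 0 $$
because $189^2 < 4 \cdot 47 \cdot 192$. This proves the claim.

Since $(1, 0) \in \Omega$, we get $u \geq 1/2$ at all times. By Lemma \ref{lem:signs}, the coordinate $v$ then exceeds $5/12$ from some time on. After that time $u > 1/2$, since $f_0 (1/2, v) > 0$ for $v \geq 5/12$.
\end{proof}

\begin{lemma}
\label{lem:next}
There is a time $t_1 > 0$ at which the solution of \eqref{eq:mean-field} restricted to $[-2, 2]$ and starting from $\varphi$ satisfies $u_0 > 1/2$, $u_{\pm 1} > 1/2$ and $u_{\pm 2} > 5/12$.
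\end{lemma}
\begin{proof}
The system is cooperative and, by Lemma \ref{lem:signs}, its vector field is nonnegative at $\varphi$. The solution therefore increases to a symmetric equilibrium $\bar u \geq \varphi$ (see \cite[Chapter 3]{smith}), for which
$$ f_0 (\bar u_0, \bar u_1) = 0, \qquad f_1 (\bar u_0, \bar u_1) \leq 0, \qquad f_1 (\bar u_1, \bar u_2) = 0. $$
Let $v := \min (5 \bar u_0 / 6, \bar u_1) \geq 5/12$ and suppose that $v < 1/2$. If $\bar u_0 = 6v/5$, then Lemma \ref{lem:signs} contradicts the first relation, and if $\bar u_1 = v$, it contradicts the second. Hence $\bar u_0 \geq 3/5$ and $\bar u_1 \geq 1/2$. In fact $\bar u_1 > 1/2$, because $f_1 (3/5, 1/2) > 0$. The third relation and the first part of Lemma \ref{lem:signs} now give $\bar u_2 > 5/12$.
\end{proof}

All our survival results use the following form of the standard comparison with oriented percolation on $H := \{(z, n) \in \Z \times \Z_+ : z + n \ \hbox{is even} \}$.

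\begin{lemma}
\label{lem:block}
Suppose that two events, ``good'' and ``open'', are attached to each site of $H$, and that
\begin{enumerate}
\item if $(z, n)$ is good and open, then both sites $(z \pm 1, n + 1)$ are good;
\item each site is open with probability at least $1 - \ep$, and sites at pairwise $\ell^{\infty}$-distance larger than $4$ are open independently;
\item the process survives whenever every level $n$ contains a good site.
\end{enumerate}
Then $1 - \rho \leq P \,((0, 0) \ \hbox{is not good}) + C \ep$ for an absolute constant $C$.
\end{lemma}
\begin{proof}
The process survives if $(0, 0)$ is good and starts an infinite oriented path of open sites. The contour argument (\cite[Section 10]{durrett_1984}, \cite[Theorem 4.1]{durrett_1995}) gives absolute constants $C_0, c_0 > 0$ with the following property: if there is no such path then, for some $n \geq 1$, one of at most $C_0^n$ prescribed sets of at least $c_0 n$ sites contains no open site. Each of these sets includes $\lceil c_0 n / 81 \rceil$ sites at pairwise distance larger than 4. The probability that there is no such path is thus at most $\sum_n C_0^n \,\ep^{\lceil c_0 n / 81 \rceil}$, which is $O (\ep)$ as $\ep \to 0$.
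\end{proof}

\begin{lemma}
Under {\rm (B1)}, we have $1 - \rho \leq \exp (- cN)$ for all $N$ large.
\end{lemma}
\begin{proof}
Consider the process restricted to a fixed interval and starting from $\lceil N u_x (0) \rceil$. The drift of $\xi_t / N$ differs from the vector field in \eqref{eq:mean-field} by $O (1/N)$, and its martingale part has jumps of size $1/N$ at rate $O (N)$. The exponential martingale inequality and Gronwall's lemma (see \cite{darling}) give, for fixed $t, \ep > 0$,
\begin{equation}
\label{eq:lln}
P \,(\max\nolimits_x |\xi_t (x) / N - u_x (t)| > \ep) \leq \exp (- cN) \quad \hbox{for all $N$ large}.
\end{equation}
Call $(z, n)$ good if $\xi (x) \geq N \varphi_{x - z}$ for all $x$ at time $t_0 + n t_1$. Call it open if the process restricted to $[z - 2, z + 2]$ and starting from $\lceil N \varphi_{x - z} \rceil$ at that time dominates both $N \varphi_{x - z - 1}$ and $N \varphi_{x - z + 1}$ after $t_1$ units of time. By \eqref{eq:lln} and Lemmas \ref{lem:first} and \ref{lem:next}, the origin is good, and any given site is open, with probability at least $1 - \exp (- cN)$. Lemma \ref{lem:block} gives the result.
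\end{proof}

\section{Proof of Theorem \ref{th:survival} under assumption B2}
\label{sec:B2}

Here $a > 4$, and the blocks have exponentially large height. \medskip

\noindent {\bf Step 1} -- An established patch stays above the Allee threshold for a time of order $e^{N V_+}$.

\noindent {\bf Step 2} -- Meanwhile, it makes repeated attempts to colonize its neighbors. Each attempt takes time $2N$ and succeeds with probability about $e^{- N W (b c_+^2 / 2)}$. \medskip

We first collect estimates for an isolated patch, in the sharp form needed later. The ratio
$$ \frac{\lambda_j (0)}{j} = \frac{a (j - 1)(N - j)}{N (N - 1)} $$
is at least one exactly on an interval of integers $[n_-, n_+]$, where $n_{\pm} = c_{\pm} N + O (1)$. The weights
$$ w_j := \prod_{i = 2}^j \frac{\lambda_i (0)}{i} = \bigg(\frac{a}{N (N - 1)} \bigg)^{j - 1} \frac{(j - 1)! \,(N - 2)!}{(N - j - 1)!}, \qquad 1 \leq j < N, $$
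therefore decrease up to $n_- - 1$, increase from there to $n_+$, and then decrease again. By Stirling's formula, uniformly for $j/N$ in a compact subset of $(0, 1)$,
\begin{equation}
\label{eq:stirling}
w_j \asymp \sqrt N \,e^{N F (j/N)}.
\end{equation}
The function $F$ has a nondegenerate local minimum at $c_-$ and a nondegenerate local maximum at $c_+$. Comparing with Gaussian sums near these points, and using monotonicity elsewhere, we obtain
\begin{equation}
\label{eq:laplace}
\sum_{j = 1}^{n_- + O (1)} \frac{1}{w_j} \asymp \sum_{j = 1}^{n_+} \frac{1}{w_j} \asymp e^{N V_-} \qquad \hbox{and} \qquad \sum_{j = n_-}^{N - 1} w_j \asymp N e^{\theta N}.
\end{equation}

\begin{lemma}
\label{lem:stay}
Fix $s \in (c_-, c_+)$. For all $N$ large and all $t > 0$,
$$ P_{n_+}^0 (T_{n_-} \leq t) \leq C t \,e^{- N V_+} \qquad \hbox{and} \qquad P_{n_+}^0 (T_{\lfloor sN \rfloor} \leq t) \leq C N t \,e^{- N (F (c_+) - F (s))}. $$
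\end{lemma}
\begin{proof}
Let $q < n_+$, and let $\bar T \leq T_q$ be the hitting time of $q$ when births are suppressed in state $n_+$. The modified chain starts from its highest state, so $P (\bar T > nt) \leq P (\bar T > t)^n$ by monotonicity. Summing over $n$ gives $P (\bar T \leq t) \leq t / E \bar T$. The usual formula for birth and death chains reads
$$ E \bar T = \sum_{q \leq j \leq i < n_+} \frac{w_i}{(i + 1) \,w_j}. $$
For $q = n_-$, keep the terms with $j \leq n_- + \sqrt N$ and $i \geq n_+ - \sqrt N$. There are at least $cN$ of them, and each is at least $c N^{-1} e^{N V_+}$ by \eqref{eq:stirling}. For $q = \lfloor sN \rfloor$, keep the single term $j = q$, $i = n_+ - 1$.
\end{proof}

\begin{lemma}
\label{lem:climb}
Fix $h > 0$ and $s \in (c_-, c_+)$. Then
$$ P_0^h (T_{n_+} \leq N) \geq e^{- N W (h) - o (N)} \qquad \hbox{and} \qquad P_{\lfloor sN \rfloor}^0 (T_{n_+} \leq N) \geq e^{- o (N)}. $$
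\end{lemma}
\begin{proof}
Let $X$ be the $h$-chain starting from $j$, where $j/N \to u \in [0, c_+]$. Then $X_{t/N} - j$ converges to the random walk that jumps up at rate $(a u^2 + h)(1 - u)$ and down at rate $u$. This walk reaches 1 with probability
$$ p (u) := \min \,\{1, (a u^2 + h)(1 - u)/u \}, \qquad p (0) := 1. $$
Hence $\liminf P_j^h (T_{j + 1} \leq 1) \geq p (u)$. Since $p$ is continuous and positive, compactness yields
$$ P_j^h (T_{j + 1} \leq 1) \geq (1 - o (1)) \,p (j/N) \quad \hbox{uniformly in} \ 0 \leq j < n_+. $$
We multiply these bounds using the strong Markov property. As $p = 1$ on $[c_-, c_+]$, this gives the first claim. The same argument with $h = 0$ on the interval $[s, c_+]$ gives the second.
\end{proof}

\begin{lemma}
\label{lem:B2}
Under {\rm (B2)}, we have $1 - \rho \leq \exp (- cN)$ for all $N$ large.
\end{lemma}
\begin{proof}
By continuity, we can fix $s, s' \in (c_-, c_+)$, a field $0 < h < b s'^2 / 2$ and a number $v$ such that
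$$ W (h) < v < F (c_+) - F (s). $$
Let $q := \lfloor sN \rfloor$, $T := e^{vN}$ and $J_n := [nT, (n + 1) T]$. Call $(z, n)$ good if $\xi_t (z) \geq q$ for all $t \in J_n$. By Lemma \ref{lem:stay}, the origin is good with probability at least $1 - \exp (- cN)$.

Take $\lfloor T/2N \rfloor$ consecutive subintervals of $J_n$ of length $2N$. For $y = z \pm 1$, say that one of them is a success for $y$ if
\begin{itemize}
\item the $0$-chain at $z$, started from $q$ at the left endpoint, exceeds $s' N$ throughout the second half;
\item the $h$-chain at $y$, started from $0$ at the midpoint, hits $n_+$ during the second half.
\end{itemize}
The two conditions involve different marks. By Lemmas \ref{lem:stay} and \ref{lem:climb}, the subintervals are independently successes with probability at least $e^{- N W (h) - o (N)}$.

Call $(z, n)$ open if, for both values of $y$, there is a success, and the $0$-chain at $y$ started from $n_+$ at the hitting time in the first success stays above $q$ for $2T$ units of time. Given the marks at $z$, that hitting time is a stopping time for the marks at $y$. A site thus fails to be open with probability at most
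$$ 2 \exp \big(- \lfloor T/2N \rfloor \,e^{- N W (h) - o (N)} \big) + C N T e^{- N (F (c_+) - F (s))} \leq \exp (- cN). $$
If $(z, n)$ is good, the field at $y$ is at least $h$ during the second half of a success, so patch $y$ dominates the chains above. A good and open site therefore makes $(z \pm 1, n + 1)$ good. Being open depends only on the marks in $[z - 1, z + 1] \times [nT, (n + 3) T]$, so Lemma \ref{lem:block} applies.
\end{proof}

The next lemma completes the proof of Theorem \ref{th:survival}.

\begin{lemma}
If $b > 0$ and $a + b \geq a_*$, then $1 - \rho \leq \exp (- cN)$ for all $N$ large.
\end{lemma}
\begin{proof}
If $b \geq 1$, then (B1) holds since $a_* > 6$. If $b < 1$, we may take $a = a_* - b$ by monotonicity, and we check (B2). For parameters between 5 and $a_*$, we have $1/\sqrt 2 < c_+ < 4/5$, so
$$ \theta > - s \quad \hbox{where} \quad s := 4b/25, \qquad \hbox{and} \qquad h := b c_+^2 / 2 > b/4. $$
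Moreover, $s < 1/a < c_-$ and $h (1 - u) \geq u$ on $[0, s]$, so the integrand of $W (h)$ vanishes on $[0, s]$. It follows that
$$ V_+ - W (h) = \theta + W (0) - W (h) > - s - \int_0^s \ln (au) \,du = - s \ln (as) > 0. $$
\end{proof}

\section{Proof of Theorem \ref{th:range}: survival}

For the first part of the theorem, we need the colonization rate up to a constant factor when the field is of order $1/M$. For $M \gg N$, two immigrants meet in a given patch at a rate of order $(N/M)^2$, and their descendants establish themselves with probability of order $e^{- N V_-}$. Multiplying by the number of neighbors and by the lifetime $e^{N V_+}$ of the source gives $R$. The following lemma proves the corresponding lower bound for all $M$.

\begin{lemma}
\label{lem:weak}
Fix $a > 4$ and $\kappa > 0$. For all $N$ large and all $M \geq 1$,
$$ P_0^{\kappa / M} (T_{n_+} \leq 2 N^3) \geq c \,N^5 M^{-2} e^{- N V_-}. $$
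\end{lemma}
\begin{proof}
By monotonicity, we may lower the field to $h := \min (\kappa / M, 1/N)$. The $h$-chain $X$ has reversible weights and mean hitting times
\begin{equation}
\label{eq:weights}
p_j := \prod_{i < j} \frac{\lambda_i (h)}{i + 1} \qquad \hbox{and} \qquad \phi (j) := E_0^h \,T_j = \sum_{i < j} \frac{p_0 + \cdots + p_i}{p_i \lambda_i (h)}.
\end{equation}
Since $\lambda_j (h) \leq \lambda_j (0) + 1$, the weights are nonincreasing on $[0, n_-]$, and $p_{j + 1} \leq 3 p_j / 4$ for $1 \leq j \leq N/2a$. In particular, $1 \leq p_0 + \cdots + p_{n_-} \leq C$. Also, $p_0 \lambda_0 (h) = Nh$ and
$$ p_i \lambda_i (h) = N (N - 1) h^2 \,w_i \,\prod_{l = 2}^i \bigg(1 + \frac{h}{a g (l)} \bigg) \quad \hbox{for} \ 1 \leq i < N. $$
If $h = \kappa / M$, we bound the product from below by one. If $h = 1/N$, the product is at least $c N^2$ for $i \geq 3$, while $p_i \lambda_i (h) \geq c$ for $i \leq 2$. In both cases, \eqref{eq:laplace} gives
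$$ \phi (n_-) \leq C (M/N)^2 e^{N V_-}. $$
Until time $T_{n_-}$, the chain starting from 0 is dominated by the stationary $h$-chain with births suppressed in state $n_-$. Since $\phi$ is increasing and $p_i \lambda_i (h) = (i + 1) p_{i + 1}$,
$$ E_0^h \,(\phi (X_t) ; T_{n_-} > t) \leq \sum_{j \leq n_-} p_j \phi (j) \leq C \sum_{i < j \leq n_-} \frac{p_j}{p_{i + 1}} \leq C N^2. $$
Now $L_h \phi = 1$ below $n_-$, so optional stopping gives
$$ t \,P_0^h (T_{n_-} > t) \leq E_0^h \,\phi (X_{t \wedge T_{n_-}}) \leq \phi (n_-) \,P_0^h (T_{n_-} \leq t) + C N^2. $$
Taking $t = N^3$, we find
$$ P_0^h (T_{n_-} \leq N^3) \geq \frac{N^3 - C N^2}{N^3 + \phi (n_-)} \geq c \,N^5 M^{-2} e^{- N V_-}. $$

It remains to climb from $n_-$ to $n_+$, for which we use the $0$-chain. By \eqref{eq:laplace},
$$ P_{n_-}^0 (T_{n_+} < T_1) = \sum_{j = 1}^{n_- - 1} w_j^{-1} \bigg/ \sum_{j = 1}^{n_+ - 1} w_j^{-1} \geq c. $$
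On $[1, n_+]$, we have $(j - n_-)(\lambda_j (0) - j) \geq 0$, so the squared distance to $n_-$ has drift at least one. Hence $T_1 \wedge T_{n_+}$ has mean at most $N^2$, and $P_{n_-}^0 (T_{n_+} \leq N^3) \geq c - 1/N$. The strong Markov property completes the proof.
\end{proof}

\begin{lemma}
In the first part of Theorem \ref{th:range}, the lower bound for $\rho$ holds.
\end{lemma}
\begin{proof}
Let $\kappa := b c_-^2 / 4$. For $N$ large, a patch with at least $n_-$ individuals creates a field at least $\kappa / M$ at each of its neighbors. Partition $\Z$ into consecutive intervals $I_z$ of $\lceil M/2 \rceil$ patches with $0 \in I_0$, so that any two patches in adjacent intervals are neighbors. For a constant $C_1 \geq 1$, let
$$ T := C_1 \,e^{N V_+} R^{-1} \ln R = C_1 M N^{-2} e^{N V_-} \ln R, $$
which exceeds $2 N^3$ for $N$ large. Call $(z, n)$ good if some patch of $I_z$ has at least $n_-$ individuals throughout $J_n := [nT, (n + 1) T]$.

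At time $nT$, start a $(\kappa / M)$-chain from 0 at each patch of $I_{z - 1} \cup I_{z + 1}$. Call $(z, n)$ open if the following holds in each of these two intervals: one of the chains hits $n_+$ during $J_n$, and the $0$-chain started from $n_+$ at the time and place of the first such hit stays above $n_-$ for $2T$ units of time. Each interval offers $\lceil M/2 \rceil \lfloor T / 2N^3 \rfloor$ independent attempts to which Lemma \ref{lem:weak} applies. Together with Lemma \ref{lem:stay}, this shows that a site fails to be open with probability at most
$$ 2 \exp (- c \,T N^2 M^{-1} e^{- N V_-}) + C T e^{- N V_+} = 2 R^{- c C_1} + C C_1 R^{-1} \ln R. $$
The last term also bounds the probability that the origin is not good. We choose $C_1 \geq 1/c$ and apply Lemma \ref{lem:block}, whose assumptions hold as in the proof of Lemma \ref{lem:B2}.
\end{proof}

For the second part of the theorem, we record that, for $a < a_*$,
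\begin{equation}
\label{eq:near}
\frac{b}{2M} = R \,\frac{(a_* - a)^2}{\pi^2 a_*} \qquad \hbox{and} \qquad \theta \sim - \frac{c_*}{a_*} \,(a_* - a) \quad \hbox{as} \ a \uparrow a_*.
\end{equation}
The number $\pi$ enters through the integral
\begin{equation}
\label{eq:pi}
\int_0^{\infty} \ln \Big(1 + \frac{h}{a u^2} \Big) \,du = \pi \sqrt{h/a}.
\end{equation}

\begin{lemma}
In the second part of Theorem \ref{th:range}, the lower bound for $\rho$ holds.
\end{lemma}
\begin{proof}
By the definition of $W$,
$$ W (0) - W (h) = \int_0^{c_-} \min \Big\{\ln \Big(1 + \frac{h}{a u^2} \Big), - \ln (a u (1 - u)) \Big\} \,du. $$
After the substitution $u = y \sqrt{h/a}$, dominated convergence shows that this is asymptotic to $\pi \sqrt{h/a}$ as $h \to 0$ and $a \to a_*$. With $\omega := (1 + \ep)(a_* - a)^2 / (\pi^2 a_*)$, we deduce from \eqref{eq:near} that
$$ V_+ - W (\omega c_+^2) = \frac{c_*}{a_*} \,(a_* - a) \big(\sqrt{1 + \ep} - 1 + o (1) \big) > 0 $$
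for $a$ close to $a_*$. The nearest neighbor process with parameters $a$ and $2 \omega$ then satisfies (B2), and it is dominated by every process with $R \geq 1 + \ep$.
\end{proof}

\section{Proof of Theorem \ref{th:range}: extinction}

The argument of \cite{lanchier} requires that no patch ever receives two offspring from the source. Near the critical range, this happens exponentially many times, so we have to follow the resulting colonies. \medskip

\noindent {\bf Step 1} -- We stop the process when a colony reaches the Allee threshold, when too many colonies have a positive density, or when the total population is too large. Until then, all the fields are small.

\noindent {\bf Step 2} -- Lyapunov functions show that the last two events are negligible.

\noindent {\bf Step 3} -- We estimate the probability of the first event by counting level crossings. \medskip

Let $a > 4$ and $r \geq a + b$, and set $\delta := 1/(8r)$. We use an integer $k \geq 2$ and numbers $K$ and $\omega$, to be chosen later, such that
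\begin{equation}
\label{eq:parameters}
K \geq 8rk, \qquad \omega \geq \frac{b}{2M}, \qquad \beta := K \omega \leq \frac{\delta}{32}.
\end{equation}
Let $m := \lceil 8 \beta N \rceil$ and $d := \lfloor \delta N \rfloor$, so that $d - m \geq \delta N / 2$ for $N$ large. With $u = j/N$, we have
\begin{equation}
\label{eq:gamma}
\gamma_j := \frac{\lambda_j (\beta)}{j} \leq a u (1 - u) \Big(1 + \frac{\beta}{a u^2} \Big) \leq a u (1 - u) + \frac{\beta}{u}.
\end{equation}
In particular, $\gamma_j \leq 1/4$ for $m \leq j \leq d$. Let $\ell$ be the smallest $j > d$ with $\gamma_j \geq 1$, and note that $\ell \leq n_-$. Define
$$ Z_t := \sum_x \xi_t (x) \qquad \hbox{and} \qquad G_t := \sum_x g (\xi_t (x)) \leq Z_t / N. $$
Every field is at most $\omega G_t$, and the total birth rate is at most
\begin{equation}
\label{eq:births}
r N G_t \leq Z_t / 8 + r N \,\# \{x : \xi_t (x) \geq d \}.
\end{equation}

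Let $\sigma$ be the first time at which $\xi_t (0) = m$. We call patch 0 the \emph{source} before time $\sigma$ and \emph{ordinary} afterwards. All the other patches are always ordinary. Let $\tau$ be the first time at which either $Z_t = 0$ or one of the following occurs:
\begin{enumerate}
\item an ordinary patch has $\ell$ individuals;
\item $k$ ordinary patches have at least $d$ individuals each;
\item $Z_t \geq KN$.
\end{enumerate}
Let $\cE_i$ be the event that condition $i$ holds at time $\tau$. Before $\tau$, all the fields are at most $\beta$. From configurations with fewer than $KN$ individuals, the probability of extinction in one unit of time is bounded from below, so $E \tau < \infty$. It follows that
$$ \rho \leq P (\cE_1) + P (\cE_2) + P (\cE_3) \qquad \hbox{and} \qquad E \tau \leq A := E \int_0^{\tau} Z_t \,dt < \infty. $$

For $j \geq m$, let $y_j$ and $U_j$ be the expected numbers of jumps $j \to j - 1$ and $j \to j + 1$ made by ordinary patches up to time $\tau$. Then $y_j / j$ is the expected total time that these patches spend in state $j$, so $y_j \leq A$. A patch has at most $m$ individuals when it becomes ordinary. The number of upcrossings of the edge $\{j, j + 1\}$ minus the number of downcrossings is therefore the number of ordinary patches above $j$ at time $\tau$. This gives our key inequality
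\begin{equation}
\label{eq:crossing}
P (\cE_1) + y_{j + 1} \ \leq \ U_j \ \leq \ \gamma_j \,y_j \quad \hbox{for} \ m \leq j < \ell.
\end{equation}
Since $y_j = 0$ for $j \geq \ell$, a first consequence is
\begin{equation}
\label{eq:decay}
y_j \leq 4^{m - \min (j, d)} A \quad \hbox{for all} \ j \geq m.
\end{equation}
Define $y_j^0$ in the same way for the source, which makes at most one more downcrossing than upcrossings of each edge. Then $y_m^0 = 0$ and
\begin{equation}
\label{eq:source}
y_{j + 1}^0 \leq 1 + \gamma_j \,y_j^0, \qquad \hbox{hence} \qquad
E (\sigma \wedge \tau) = \sum_{j > m} \frac{y_j^0}{j} \ \leq \ S := \sum_{m \leq j \leq i < N} \frac{\gamma_{j + 1} \cdots \gamma_i}{i + 1}.
\end{equation}

\begin{lemma}
\label{lem:crowd}
Assume \eqref{eq:parameters}. For all $N$ larger than a constant depending only on $a$ and $r$,
$$ A \leq 4N (1 + rS), \qquad P (\cE_2) \leq \big(8 K \beta N^3 \,2^{- \delta N / 2} \big)^k A, \qquad P (\cE_3) \leq 2^{- KN/2} A. $$
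\end{lemma}
\begin{proof}
The total death rate is $Z_t$. Dynkin's formula, together with \eqref{eq:births}, \eqref{eq:decay} and \eqref{eq:source}, gives
$$ 0 \leq E Z_{\tau} \leq N - A/2 + r N (S + N 2^{- \delta N} A), $$
from which the first bound follows.

For the second bound, let $\chi$ vanish on $[0, m]$ and have increments
$$ \Delta_j := \chi (j + 1) - \chi (j) = \min (2^{j - d}, 1)(1 - j/N) \quad \hbox{for} \ m \leq j < N. $$
If $m < j \leq d$, then $\gamma_j \leq 1/4$, $\Delta_j \leq 2 \Delta_{j - 1}$ and $\chi (j) \leq 2^{j - d} \leq 4 \Delta_{j - 1}$, so
$$ L_{\beta} \chi (j) = j (\gamma_j \Delta_j - \Delta_{j - 1}) \leq - j \Delta_{j - 1} / 2 \leq - \chi (j) / 4. $$
If $d < j < \ell$, then $\gamma_j \leq 1$ and $L_{\beta} \chi (j) \leq - j/N \leq - \chi (j) / N$. Altogether,
$$ L_{\beta} \chi (j) \leq - \chi (j) / N + m \gamma_m 2^{m - d} \,\ind \{j = m \} \quad \hbox{for} \ 0 \leq j < \ell. $$
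Let $e_i (t)$ be the $i$th elementary symmetric polynomial in the numbers $\chi (\xi_t (x))$, where $x$ ranges over the ordinary patches, and let $e_0 := 1$. For $i \geq 1$, it starts from zero and does not jump at time $\sigma$. Before $\tau$, at most $KN/m$ patches are in state $m$. Since $\chi$ is nondecreasing and patches jump one at a time, the drift of $e_i$ is at most
$$ - e_i / N + \Lambda e_{i - 1} \quad \hbox{where} \quad \Lambda := K N \gamma_m 2^{m - d}. $$
By Dynkin's formula,
$$ E \,e_i (\tau) + \frac1N \,E \int_0^{\tau} e_i (t) \,dt \ \leq \ \Lambda \,E \int_0^{\tau} e_{i - 1} (t) \,dt, $$
so $E \,e_k (\tau) \leq (N \Lambda)^k A$ by induction. On $\cE_2$, we have $e_k (\tau) \geq \chi (d)^k \geq 4^{-k}$. The second bound follows because $\gamma_m \leq a (m - 1)/N + \beta N \leq 2 \beta N$.

For the third bound, let $z_0 := \lceil 3rkN \rceil$, which lies between $N$ and $KN/2$. Before $\tau$, at most $k$ patches have $d$ individuals or more, so by \eqref{eq:births} the total birth rate is at most $Z_t / 2$ when $Z_t \geq z_0$. The drift of $(2^{Z_t - z_0} - 1)^+$ is then at most $Z_t / 2$ when $Z_t = z_0$, and nonpositive otherwise. Therefore $(2^{KN/2} - 1) \,P (\cE_3) \leq A/2$.
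\end{proof}

\begin{lemma}
In the first part of Theorem \ref{th:range}, the upper bound for $\rho$ holds.
\end{lemma}
\begin{proof}
Take $r := a + b$, fix $k \geq 2$ with $k \delta \ln 2 > 2 V_+$, and let
$$ \omega := \frac{b}{2M} \qquad \hbox{and} \qquad K := 8rk \log_2 (1/R). $$
Since $\theta \geq 0$ and $R \leq 1/2$, we have $\beta N^2 \leq b K R / 2 \leq C$. For $N$ large, it follows that \eqref{eq:parameters} holds, that $m = 1$ and that $\ell = n_- + O (1)$. Moreover, $\sum_{l \geq 2} \beta / g (l) \leq \beta N^2 \leq C$, so
\begin{equation}
\label{eq:compare}
\gamma_{j + 1} \cdots \gamma_i = \frac{w_i}{w_j} \prod_{l = j + 1}^i \bigg(1 + \frac{\beta}{a g (l)} \bigg) \leq C \,\frac{w_i}{w_j} \quad \hbox{for} \ 1 \leq j \leq i < N.
\end{equation}
By \eqref{eq:laplace}, the terms of $S$ with $j \leq N/2 \leq i$ add up to at most $C e^{N V_-} e^{\theta N} = C e^{N V_+}$. For the other terms, \eqref{eq:stirling} and the monotonicity properties of the weights give
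$$ w_i / w_j \leq \max \big(w_{\lfloor N/2 \rfloor} / w_{n_- - 1}, \ w_{n_+} / w_{\lceil N/2 \rceil} \big) \leq C e^{N (V_+ - c)}. $$
Thus $S \leq C e^{N V_+}$, and $A \leq C N e^{N V_+}$ by Lemma \ref{lem:crowd}. Next,
$$ K \beta \leq C R \ln^2 (1/R) \leq C \sqrt R \qquad \hbox{and} \qquad 2^{- KN/2} = R^{4rkN} \leq R \,2^{- kN}. $$
In view of the choice of $k$, Lemma \ref{lem:crowd} gives $P (\cE_2) + P (\cE_3) \leq R$ for $N$ large.

Finally, divide \eqref{eq:crossing} by $\gamma_1 \cdots \gamma_j$ and sum over $j$. The sum telescopes, leaving
$$ P (\cE_1) \,\sum_{j = 1}^{\ell - 1} \frac{1}{\gamma_1 \cdots \gamma_j} \ \leq \ y_1 \ \leq \ A. $$
Since $\gamma_1 \leq \beta N$, the sum on the left is at least $c \,e^{N V_-} / (\beta N)$ by \eqref{eq:compare} and \eqref{eq:laplace}. We conclude that
$$ P (\cE_1) \leq C \beta N^2 e^{\theta N} \leq C K R \leq C R \ln (1/R). $$
\end{proof}

For the second part of the theorem, the bound $\beta = K \omega$ on the field loses a constant factor. To recover the sharp constant, we show that the field is rarely much larger than $\omega c_*^2$. Take
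$$ r := 7 + \bar b, \qquad k \geq 2 \ \hbox{with} \ k \delta \ln 2 > 2, \qquad K := 8rk, \qquad \omega := (1 - \ep) \,\frac{(a_* - a)^2}{\pi^2 a_*}. $$
By \eqref{eq:near}, condition \eqref{eq:parameters} holds whenever $R \leq 1 - \ep$ and $a \in (6, a_*)$ is close enough to $a_*$. The estimates below involve $b$ and $M$ only through $r$ and $\omega$, which gives the required uniformity.

For $j > d$, inequality \eqref{eq:gamma} gives $\ln^+ \gamma_j \leq \ln^+ (a u (1 - u)) + \beta / \delta$. Comparing with a Riemann sum, we get $S \leq \exp (N (V_+ + \beta / \delta) + o (N))$. Since $V_+ \leq \ln (a/4) < 1/2$, Lemma \ref{lem:crowd} shows that, for $N$ large,
\begin{equation}
\label{eq:rough}
\max (A, S) \leq \bar A := e^{N (V_+ + 2 \beta / \delta)} \leq e^N \qquad \hbox{and} \qquad P (\cE_2) + P (\cE_3) \leq e^{- cN}.
\end{equation}
Fix $\alpha \in (0, 1/10)$ so small that $\Gamma := (c_* + 2 \alpha)^2 + \alpha$ satisfies $(1 - \ep) \,\Gamma < c_*^2$.

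\begin{lemma}
\label{lem:field}
There is $\eta > 0$, depending only on $\alpha$ and $K$, such that, for each $a < a_*$ close enough to $a_*$ and all $N$ large,
$$ E \int_0^{\tau} \ind \{G_t > \Gamma \} \,dt \leq e^{- \eta N} \bar A. $$
\end{lemma}
\begin{proof}
Before $\tau$, the patches with at most $\alpha N / K$ individuals contribute at most $\alpha Z_t / (KN) \leq \alpha$ to $G_t$. So if $G_t > \Gamma$, either an ordinary patch has more than $\alpha N / K$ individuals, or the source has more than $(c_* + 2 \alpha) N$.

We have $\alpha / K \leq \delta$, and $8 \beta \leq \alpha / (2K)$ for $a$ close to $a_*$. By \eqref{eq:decay}, the expected time spent in the first case is at most $N 4^{2 - \alpha N / (2K)} A$.

For $j \geq (c_* + \alpha) N$ and $a$ close to $a_*$, inequality \eqref{eq:gamma} gives $\gamma_j \leq a_* u (1 - u) + 2 \beta \leq \bar \gamma$, where $\bar \gamma < 1$ depends only on $\alpha$. We iterate \eqref{eq:source} from level $\lceil (c_* + \alpha) N \rceil$, where $y^0 \leq NS$, and obtain
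$$ y_j^0 \leq N + \bar \gamma^{\alpha N - 1} N S \quad \hbox{for} \ j > (c_* + 2 \alpha) N. $$
The expected time spent in the second case is thus at most $N^2 (1 + \bar \gamma^{\alpha N - 1} S)$. The lemma follows from \eqref{eq:rough}, since $V_+$ is bounded from below by its positive value at $a = 6$.
\end{proof}

\begin{lemma}
In the second part of Theorem \ref{th:range}, the upper bound for $\rho$ holds.
\end{lemma}
\begin{proof}
By \eqref{eq:rough}, it only remains to bound $P (\cE_1)$. Let $\gamma_j' := \lambda_j (\omega \Gamma) / j \leq \gamma_j$. When $G_t \leq \Gamma$, every field is at most $\omega \Gamma$. At other times before $\tau$, there are at most $KN$ occupied patches, and the field adds at most $N$ to the birth rate of each. Lemma \ref{lem:field} therefore improves \eqref{eq:crossing} to
$$ y_{j + 1} \leq U_j \leq \gamma_j' \,y_j + K N^2 e^{- \eta N} \bar A \quad \hbox{for} \ m \leq j < \ell. $$
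Fix $\delta_1 \in (0, \delta)$ such that $F (\delta_1) \geq - \eta / 2$ for all $a \in [6, a_*]$, and let $d_1 := \lfloor \delta_1 N \rfloor$. Take $a$ close enough to $a_*$ that $8 \beta < \delta_1$. We iterate the last inequality from $m$ to $d_1$, then use \eqref{eq:gamma} with $\omega \Gamma$ in place of $\beta$, and \eqref{eq:pi}. This gives
\begin{align*}
y_{d_1} & \leq \bar A \,\big(\gamma_m' \cdots \gamma_{d_1 - 1}' + K N^3 e^{- \eta N} \big) \\
        & \leq \bar A \,\exp \Big(N \big[F (\delta_1) - F (8 \beta) + \pi \sqrt{\omega \Gamma / a} \,\big] + o (N) \Big).
\end{align*}
The error term is absorbed because $F (8 \beta) \leq 0$, so the bracket is at least $- \eta / 2$.

For $j \geq d_1$, we have $\gamma_j \leq \hat \gamma_j := a u (1 - u)(1 + \beta / \delta_1^2)$. The numbers $\hat \gamma_j$ increase up to $j = n_-$, so they are at least one on $[\ell, n_-]$. By \eqref{eq:crossing},
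$$ P (\cE_1) \leq y_{d_1} \prod_{j = d_1}^{\ell - 1} \gamma_j \leq y_{d_1} \prod_{j = d_1}^{n_-} \hat \gamma_j \leq y_{d_1} \exp \Big(N \big[- V_- - F (\delta_1) + \beta / \delta_1^2 \big] + o (N) \Big). $$
Combining the last two displays,
$$ \frac1N \ln P (\cE_1) \leq \theta + \pi \sqrt{\omega \Gamma / a} + \big(2 \beta / \delta + \beta / \delta_1^2 - F (8 \beta) \big) + o (1) \quad \hbox{as} \ N \to \infty. $$
The constants $K$, $\delta$ and $\delta_1$ do not depend on $a$. As $a \uparrow a_*$, the term in parentheses is therefore $O (\omega \ln (1/\omega)) = o (a_* - a)$, whereas by \eqref{eq:near}
$$ \theta + \pi \sqrt{\omega \Gamma / a} \ \sim \ \frac{a_* - a}{a_*} \,\Big(\sqrt{(1 - \ep) \,\Gamma} - c_* \Big). $$
This is negative by the choice of $\alpha$, so $P (\cE_1) \leq e^{- cN}$ for $a$ close to $a_*$ and $N$ large.
\end{proof}

\section{Proof of Theorem \ref{th:extinction}}

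In every configuration, the fields are at most $b$. When $a < a_*$ and $b$ is small, the equilibrium of the $b$-chain is concentrated at low density, where individuals die faster than they reproduce. We first make this precise and then convert it into a Lyapunov function. By monotonicity, it suffices to treat $4 < a < a_*$ and a single value $b > 0$. Let $p_j$ be the weights \eqref{eq:weights} with $h = b$, and set
$$ q_j := (a + b) N g (j) - j/2 \qquad \hbox{and} \qquad Q_j := \sum_{i = j + 1}^N p_i q_i. $$

\begin{lemma}
\label{lem:negative}
Let $4 < a < a_*$. There is $b > 0$ such that $Q_0 < 0$ for all $N$ large.
\end{lemma}
\begin{proof}
Let $\delta := 1/(4a + 4) < c_-$. The maximum of $F$ on $[\delta, 1]$ is $\max (F (\delta), \theta) =: - 2 \eta < 0$. Choose $b \in (0, 1]$ with $\pi \sqrt{b/a} \leq \eta$. For $u = j/N \geq \delta$, the entropy bound on binomial coefficients and \eqref{eq:pi} give
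$$ p_j = \binom{N}{j} \prod_{i < j} (a g (i) + b) \leq \exp \bigg(N \int_0^u \ln \frac{(a s^2 + b)(1 - s)}{s} \,ds \bigg) \leq e^{N (F (u) + \eta)} \leq e^{- \eta N}. $$
Since $q_j \leq 0$ for $j \leq \delta N$ and $p_1 q_1 = - Nb/2$, we get $Q_0 \leq - Nb/2 + (a + 1) N^2 e^{- \eta N} < 0$.
\end{proof}

\begin{lemma}
\label{lem:lyapunov}
If $Q_0 < 0$ then, for all $M \geq 1$, we have $\rho = 0$ and the process converges in distribution to $\0$ from every initial configuration.
\end{lemma}
\begin{proof}
Define a nondecreasing function $\psi$ by
$$ \psi (0) := 0 \qquad \hbox{and} \qquad \psi (j + 1) - \psi (j) := \frac{Q_j^+}{p_j \lambda_j (b)} \quad \hbox{for} \ 0 \leq j < N. $$
We claim that $L_b \psi (j) \leq - q_j$ for all $j$. Both sides vanish at $j = 0$. For $j \geq 1$, reversibility gives
$$ p_j \,L_b \psi (j) = Q_j^+ - Q_{j - 1}^+ \qquad \hbox{whereas} \qquad - p_j q_j = Q_j - Q_{j - 1}. $$
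If $q_j \leq 0$, then $Q_j \geq Q_{j - 1}$ and the claim follows. If $q_j > 0$, then $q_i > 0$ for all $i \geq j$, so $Q_j$ and $Q_{j - 1}$ are nonnegative and equality holds.

Let $f (j) := j + \psi (j)$, and choose $\nu > 0$, depending on $N$, such that $\nu f (j) \leq j/2$ for all $j$. Since $h_x \leq b$, the drift of $f (\xi_t (x))$ when $\xi_t (x) = j$ is at most
$$ N (a g (j) + h_x) - j - q_j = - j/2 + N (h_x - b g (j)) \leq - \nu f (j) + N (h_x - b g (j)). $$
For a finite configuration, the last term sums to zero over $x$. Starting from one full patch, we thus get $P (\xi_t \neq \0) \leq E \sum_x f (\xi_t (x)) \leq f (N) \,e^{- \nu t}$, and so $\rho = 0$. Starting with all the patches full, the last term has mean zero by translation invariance, so $P (\xi_t (x) \neq 0) \leq f (N) \,e^{- \nu t}$. By monotonicity, the same bound holds for every initial configuration.
\end{proof}

Lemmas \ref{lem:negative} and \ref{lem:lyapunov} together prove Theorem \ref{th:extinction}.

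\end{document}
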